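\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}_{\Phi^o}}
\newcommand{\po}{\varphi^o}
\newcommand{\Pp}{P_\varphi}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Golab}{Go\l\k{a}b}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Bernstein theorem for cylindrical norms]
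{A short proof of the Bernstein theorem for cylindrical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bernstein-type theorem of Bellettini, Novaga and
Kholmatov: an entire minimizer of the total variation in $\R^n$, $n\le7$, or of
a strictly convex anisotropic total variation in $\R^2$, is a monotone function
of one variable. One explicit competitor reduces the problem to sets. The
anisotropic case is then settled, without any regularity theory, by the fact
that the unit circle of a strictly convex norm has length less than $8$ in that
norm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with entire minimizers of the functional
$$
\cG(v,A)=\int_A\Phi^o(-Dv,1),\qquad A\subset\subset\R^n,
$$
which is the anisotropic perimeter $P_\Phi$ in $A\times\R$ of the subgraph
$\sg(v)$ of $v\in BV_\loc(\R^n)$. Here $\Phi^o$ is the dual of a norm $\Phi$ on
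$\R^{n+1}$ which is {\it cylindrical} over a norm $\varphi$ on $\R^n$, meaning
that $\Phi(\xi,t)=\max\{\varphi(\xi),|t|\}$. Then $\Phi^o(p,s)=\po(p)+|s|$, so
that
\begin{equation}\label{eq:G}
\cG(v,A)=\int_A\po(Dv)+|A|,
\end{equation}
and $\cG$ has the same minimizers as the anisotropic total variation.

Bellettini, Novaga and Kholmatov \cite[Theorem 5.8]{BNK} classified these
minimizers: {\it each of them has the form $f(x\cdot\zeta)$ with $f$ monotone,
both when $\varphi$ is Euclidean and $n\le7$, and when $\po$ is any strictly
convex norm and $n=2$.} Our purpose is to give a simpler proof of this theorem,
under the same assumptions (Theorem \ref{teo:main}). The Lipschitz regularity
results of \cite[Section 6]{BNK} are a separate matter and are not treated here.

The theorem amounts to saying that the superlevel sets of a minimizer $u$ are
half-spaces, and the proof in \cite{BNK} reaches this point in three stages.
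First, $u$ is shown to be locally bounded, by means of density estimates and of
the minimality of $\sg(u)$ among non-cartesian competitors
\cite[Theorem 4.6 and Corollary 4.7]{BNK}. Next, following Bombieri, De Giorgi
and Giusti \cite{BDG}, the superlevel sets are shown to be minimizers, through
the minimality of truncations and a compactness theorem (see also
\cite[Theorem 2.4]{JMN}). Last, minimizing sets are identified by quoting the
classical flatness theorem for the Euclidean perimeter, or the planar
classification of Novaga and Paolini \cite{NP}, which belongs to the regularity
theory developed in \cite{ANP,NP}. A more direct treatment of the strictly
convex planar case was later given by Goering \cite{Go}. There, density
estimates and Wa\.zewski's theorem produce Lipschitz curves in the boundary,
the Jordan curve theorem is used to replace an arc by its chord, and a further
competitor excludes parallel lines. These planar results also cover integrands
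which are not even.

In our proof the first stage disappears. The second one is reduced to a single
comparison, made in Section \ref{sec:levels}. The main change is in Section
\ref{sec:plane}, where the planar theory is replaced by the following count.
Measure lengths with the norm $N$ for which the $\varphi$-perimeter is the
length of the boundary, and let $L$ be the length of the unit circle of $N$.
In the $N$-disc of radius $R$ a minimizer has perimeter at most $LR/2$. If its
boundary crossed all large circles at least four times, the perimeter would be
at least $4R-O(1)$. {\it Since $L<8$, there are arbitrarily large circles which
are crossed at most twice}, and inside each of them the divergence theorem
forces the normal to be constant. No density estimate is needed, the boundary
is never decomposed into curves, and neither singular points nor parallel lines
have to be discussed. The classification is completed in Section
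\ref{sec:classification}; two elementary lemmas are proved in the Appendix.

Apart from basic properties of $BV$ functions, the only result we quote is the
flatness of Euclidean perimeter minimizers in dimension at most seven (Theorem
\ref{teo:simons}). It is used in the Euclidean case only, exactly as in
\cite{BNK}, and every proof must rely on it or reprove it (Remark
\ref{rem:optimal}). No result of \cite{BNK,ANP,NP,Go} is used.

Several ingredients are borrowed. The splitting of $u$ in Section
\ref{sec:levels} comes from \cite{BDG}, and we combine it with the usual
interpolation by a cut-off function. The bound on $L$ is due to \Golab{}
\cite{Gol} (see also \cite{AT}). Counting intersections with circles is a
familiar device in Euclidean length minimization, and the comparison with a
chord is classical, see \cite{Go} and references therein. The final passage
from nested half-spaces to a function of one variable follows \cite{BNK}. To
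our knowledge, the use of \Golab's inequality to prove flatness is new.

\section{Notation and preliminaries}\label{sec:notation}

We refer to \cite{AFP} for $BV$ functions. If $E\subseteq\R^n$ is a Borel set
of locally finite perimeter, $\p^*E$ denotes its reduced boundary and $\nu_E$
its outer unit normal. Functions and sets are classified up to Lebesgue null
sets.

\subsection{Norms}
Let $\varphi$ be a norm on $\R^n$ and
$\po(p):=\max\{p\cdot\xi:\varphi(\xi)\le1\}$. A norm is {\it strictly convex}
if the triangle inequality is strict for linearly independent vectors; no
smoothness is required. By the definition of $\po$, for each
$\nu\in\Sph^{n-1}$ we can fix $z_\nu\in\R^n$ such that
\begin{equation}\label{eq:z}
z_\nu\cdot\nu=\po(\nu),\qquad z_\nu\cdot p\le\po(p)\quad\forall p\in\R^n.
\end{equation}
If $z_\nu\cdot p=\po(p)$, then $\po(p+\nu)=\po(p)+\po(\nu)$. Hence, for
strictly convex $\po$, the only $p\in\Sph^{n-1}$ giving equality in
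\eqref{eq:z} is $p=\nu$.

\subsection{Total variation and perimeter}
For $v\in BV_\loc(\R^n)$ we denote by $\po(Dv)$ the measure
$\po\big(\frac{dDv}{d|Dv|}\big)|Dv|$, and we set
$$
\Pp(E,A):=\int_A\po(D\chi_E)=\int_{A\cap\p^*E}\po(\nu_E)\,d\cH^{n-1}.
$$
The measure $\po(Dv)$ is subadditive in $Dv$, and $\int\eta\,\po(Dv)$ is lower
semicontinuous under $L^1_\loc$ convergence when $0\le\eta\in C_c(\R^n)$. The
coarea formula \cite[Remark 4.4]{AB} reads
\begin{equation}\label{eq:coarea}
\int_A\po(Dv)=\int_\R\Pp(\{v>t\},A)\,dt.
\end{equation}

A function $u\in BV_\loc(\R^n)$ is a {\it minimizer of $\cG$ in $\R^n$} if
$\cG(u,A)\le\cG(v,A)$ whenever $A$ is open and bounded, $v\in BV_\loc(\R^n)$
and $\supp(u-v)\subset\subset A$. Likewise, a set $E$ of locally finite
perimeter is a {\it minimizer of $\Pp$ in $\R^n$} if $\Pp(E,A)\le\Pp(F,A)$
whenever $F$ has locally finite perimeter and $E\Delta F\subset\subset A$.

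\subsection{Traces}
We call a bounded convex open set $A$ {\it generic} for $E$ if
$\cH^{n-1}$-almost every point of $\p A$ is a Lebesgue point of $\chi_E$. Both
traces of $\chi_E$ on $\p A$ then coincide with $\chi_E$. Therefore
$|D\chi_E|(\p A)=0$, and the divergence theorem in $E\cap A$ gives
\begin{equation}\label{eq:gauss}
\int_{A\cap\p^*E}\nu_E\,d\cH^{n-1}=-\int_{\p A}\chi_E\,\nu_A\,d\cH^{n-1}.
\end{equation}
If $E$ is a minimizer of $\Pp$ in $\R^n$ and $A$ is generic for both $E$ and
$F$, comparison with $(F\cap A)\cup(E\setminus A)$ yields
\begin{equation}\label{eq:glue}
\Pp(E,A)\le\Pp(F,A)+\int_{\p A}|\chi_E-\chi_F|\,\po(\nu_A)\,d\cH^{n-1},
\end{equation}
the last term being the cost of the jump created along $\p A$
\cite[Corollary 3.89]{AFP}.

\section{Superlevel sets of cartesian minimizers}\label{sec:levels}

In this section $n$ and $\varphi$ are arbitrary, and $u$ is not assumed to be
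locally bounded.

\begin{proposition}[\textbf{Minimality of superlevel sets}]\label{prop:levels}
Let $u$ be a minimizer of $\cG$ in $\R^n$ and $\lambda\in\R$. Then
$E:=\{u>\lambda\}$ is a minimizer of $\Pp$ in $\R^n$.
\end{proposition}

\begin{proof}
For $\eps>0$ let $w_\eps:=\min\{(u-\lambda)^+/\eps,1\}$, so that
$w_\eps\to\chi_E$ in $L^1_\loc$ as $\eps\downarrow0$. The nontrivial superlevel
sets of $\eps w_\eps$ are the sets $\{u>t\}$ with
$t\in[\lambda,\lambda+\eps)$, and those of $u-\eps w_\eps$ are the remaining
ones, the levels being only translated. By \eqref{eq:coarea},
\begin{equation}\label{eq:split}
\po(Du)=\po\big(D(u-\eps w_\eps)\big)+\eps\,\po(Dw_\eps).
\end{equation}
Take $v\in BV_\loc(\R^n)$, a bounded open set $A$, and $\eta\in C^1_c(A)$ with
$0\le\eta\le1$. We compare $u$ with $u+\eps\eta(v-w_\eps)$, whose derivative is
$$
D(u-\eps w_\eps)+\eps\big[(1-\eta)Dw_\eps+\eta\,Dv+(v-w_\eps)\nabla\eta\,dx\big].
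$$
Using \eqref{eq:G}, \eqref{eq:split} and the triangle inequality, cancelling
the common terms and dividing by $\eps$, we obtain
\begin{equation}\label{eq:key}
\int\eta\,\po(Dw_\eps)\le\int\eta\,\po(Dv)+\int|v-w_\eps|\,\po(\nabla\eta)\,dx.
\end{equation}
The choice $v=0$ bounds the variation of $w_\eps$ locally, uniformly in $\eps$,
so $E$ has locally finite perimeter. If $E\Delta F\subset\subset A$, choose
$v=\chi_F$ and $\eta=1$ near $\overline{E\Delta F}$. The last integral in
\eqref{eq:key} then tends to zero, and by lower semicontinuity
$$
\int\eta\,\po(D\chi_E)\le\int\eta\,\po(D\chi_F).
$$
Since $D\chi_E=D\chi_F$ on $\{\eta<1\}$, this means that
$\Pp(E,A)\le\Pp(F,A)$.
\end{proof}

\section{Entire minimizers in the plane}\label{sec:plane}

Let $n=2$ and let $\po$ be strictly convex. Writing
$\xi^\perp:=(-\xi_2,\xi_1)$, we define
$$
N(\xi):=\po(\xi^\perp),\qquad K_r:=\{N<r\},\qquad
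L:=\int_{\p K_1}\po(\nu_{K_1})\,d\cH^1.
$$
Thus $N$ is a strictly convex norm and $L$ is the $N$-length of its unit
circle. We fix a Lipschitz parametrization $\gamma:\R/L\Z\to\p K_1$ by
$N$-arclength.

Given a set $E$ of locally finite perimeter, let $m(r)$ be the essential
variation of $s\mapsto\chi_E(r\gamma(s))$ on $\R/L\Z$. If $m(r)$ is finite,
then $E\cap\p K_r$ is $\cH^1$-equivalent to a finite union of arcs with
disjoint closures, and $m(r)$ is the number of their endpoints. In particular
$m(r)\in\{0,2,4,\dots,+\infty\}$. In Lemmas \ref{lem:golab} and
\ref{lem:fubini} we check that $K_R$ is generic for $E$ for almost every $R>0$,
and that for such $R$
\begin{equation}\label{eq:two_facts}
\int_0^Rm(r)\,dr\le\Pp(E,K_R),\qquad\text{while}\qquad L<8.
\end{equation}

\begin{proposition}[\textbf{Planar minimizers}]\label{prop:plane}
Let $\po$ be a strictly convex norm on $\R^2$. Then any minimizer $E$ of $\Pp$
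in $\R^2$ is $\emptyset$, $\R^2$ or a half-plane.
\end{proposition}

\begin{proof}
Let $K_R$ be generic for $E$. Adding the inequalities \eqref{eq:glue} for
$F=\emptyset$ and $F=\R^2$ we get $2\Pp(E,K_R)\le LR$. By
\eqref{eq:two_facts},
$$
\frac1R\int_0^Rm(r)\,dr\le\frac L2<4 .
$$
Letting $R\to+\infty$, we see that $m(r)\ge4$ cannot hold for almost all large
$r$. Hence there are arbitrarily large $r$ such that $A:=K_r$ is generic for
$E$ and $m(r)\le2$.

For such $r$, up to an $\cH^1$-null set, $E\cap\p A$ is empty, the whole of
$\p A$, or a single arc. As $A$ is strictly convex, there is a half-plane $H$,
whose boundary meets $\p A$ in at most two points, such that $\chi_H=\chi_E$
$\cH^1$-almost everywhere on $\p A$. Let $\nu$ be its outer unit normal. Using
\eqref{eq:glue}, then \eqref{eq:gauss} for $H$ and $E$, together with
\eqref{eq:z}, we find
$$
\Pp(E,A)\le\Pp(H,A)=\int_{A\cap\p H}z_\nu\cdot\nu\,d\cH^1
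=\int_{A\cap\p^*E}z_\nu\cdot\nu_E\,d\cH^1\le\Pp(E,A).
$$
So equality holds, and strict convexity gives $\nu_E=\nu$ $\cH^1$-almost
everywhere on $A\cap\p^*E$.

Since $r$ is arbitrarily large, $D\chi_E=-\nu|D\chi_E|$ in $\R^2$ for a
constant $\nu\in\Sph^1$. The mollifications of $\chi_E$, and hence $\chi_E$
itself, are then nonincreasing functions of $x\cdot\nu$ alone, which is the
assertion.
\end{proof}

\begin{remark}
The threshold $8$ is sharp. For $\po(p)=|p_1|+|p_2|$ one has $L=8$, and the
cross $\{x_1x_2>0\}$ has $m\equiv4$. It is a minimizer, because almost all its
horizontal and vertical sections are half-lines. This agrees with the
exceptional role of quadrilaterals found in \cite{ANP,NP}.
\end{remark}

\section{Classification of entire cartesian minimizers}\label{sec:classification}

In the Euclidean case we use the classical theorem which results from the work
of De Giorgi, Fleming, Almgren and Simons \cite{Si}; see
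\cite[Theorem 17.3]{Gi}.

\begin{theorem}\label{teo:simons}
If $n\le7$, any minimizer of the Euclidean perimeter in $\R^n$ is $\emptyset$,
$\R^n$ or a half-space.
\end{theorem}

For $n=1$ this is immediate, since two consecutive boundary points can be
eliminated by adding or removing the interval between them.

\begin{theorem}[\textbf{Bernstein theorem for cylindrical norms}]\label{teo:main}
Let $\Phi$ be cylindrical over $\varphi$, where either
\begin{itemize}
\item[(a)] $\varphi$ is Euclidean and $1\le n\le7$, or
\item[(b)] $\po$ is strictly convex and $n=2$.
\end{itemize}
Then for any minimizer $u$ of $\cG$ in $\R^n$ there are $\zeta\in\Sph^{n-1}$
and a monotone function $f:\R\to\R$ with
\begin{equation}\label{eq:one_variable}
u(x)=f(x\cdot\zeta)\qquad\text{for a.e. }x\in\R^n.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:levels}, combined with Theorem \ref{teo:simons} in
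case (a) and with Proposition \ref{prop:plane} in case (b), each set
$\{u>\lambda\}$ is $\emptyset$, $\R^n$ or a half-space. Nested half-spaces have
the same inner unit normal; call it $\zeta$ (if no half-space occurs, take any
$\zeta$). Hence there are $a_\lambda\in[-\infty,+\infty]$ such that, for $x$
outside a single null set,
$$
u(x)>\lambda\iff x\cdot\zeta>a_\lambda\qquad\forall\lambda\in\Q.
$$
Then \eqref{eq:one_variable} holds with
$f(\sigma):=\sup\{\lambda\in\Q:\sigma>a_\lambda\}$. This function is
nondecreasing. It is finite almost everywhere because $u$ is, and so it is
finite everywhere.
\end{proof}

The converse \cite[Corollary 5.12]{BNK} follows from a constant calibration.

\begin{corollary}[\textbf{Characterization of entire minimizers}]\label{cor:converse}
In cases {\rm(a)} and {\rm(b)}, the minimizers of $\cG$ in $\R^n$ are exactly
the functions \eqref{eq:one_variable} with $f$ monotone.
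\end{corollary}

\begin{proof}
Let $u$ be as in \eqref{eq:one_variable}. Possibly replacing $\zeta$ by
$-\zeta$, we have $Du=\zeta|Du|$. If $\supp(u-v)\subset\subset A$, then
$Du(A)=Dv(A)$, and by \eqref{eq:z}
\[
\int_A\po(Du)=z_\zeta\cdot Du(A)=z_\zeta\cdot Dv(A)\le\int_A\po(Dv).\qedhere
\]
\end{proof}

\begin{remark}[\textbf{Minimizing subgraphs}]
Theorem \ref{teo:main} applies also when $u\in BV_\loc(\R^n)$ and $\sg(u)$
minimizes $P_\Phi$ in $\R^{n+1}$ by compact perturbations. Indeed, let
$\supp(u-v)\subset\subset A$, and replace $\sg(u)$ by $\sg(v)$ in the slab
$\{|t|<M\}$. For almost every $M>0$ the traces of the two subgraphs on
$\{t=\pm M\}$ are their sections, so that
$$
P_\Phi\big(\sg(u),A\times(-M,M)\big)\le P_\Phi(\sg(v),A\times\R)
+2\,\big|A\cap\{|u|+|v|\ge M\}\big|.
$$
As $M\to+\infty$ this becomes $\cG(u,A)\le\cG(v,A)$.
\end{remark}

\begin{remark}[\textbf{Optimality}]\label{rem:optimal}
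By \eqref{eq:coarea}, if $E$ minimizes $\Pp$ then $\chi_E$ minimizes $\cG$.
Hence case (a) implies Theorem \ref{teo:simons} and, as noted in \cite{BNK},
the Simons cone \cite{BDG} shows that it fails for $n\ge8$. In case (b) strict
convexity is necessary. Indeed, suppose that $\po(p+q)=\po(p)+\po(q)$ with $p$
and $q$ linearly independent, and let $\zeta:=(p+q)/|p+q|$. Then
$z_\zeta\cdot p=\po(p)$ and $z_\zeta\cdot q=\po(q)$, so the computation in
Corollary \ref{cor:converse} shows that $\max\{p\cdot x,q\cdot x\}$ is a
minimizer. It is not of the form \eqref{eq:one_variable}.
\end{remark}

\appendix
\section{}

We keep the notation of Section \ref{sec:plane}. For almost every $s$ the
derivative $\gamma'(s)$ exists and $N(\gamma'(s))=1$; by convexity, the line
$\gamma(s)+\R\gamma'(s)$ then supports $K_1$.

\subsection{The length of the unit circle}
We include the classical argument for \Golab's bound.

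\begin{lemma}\label{lem:golab}
If $N$ is strictly convex, then $L<8$.
\end{lemma}

\begin{proof}
Choose $a,b\in\p K_1$ maximizing $|\det(a,b)|$, and write
$\gamma=\alpha a+\beta b$. By Cramer's rule $|\alpha|,|\beta|\le1$. Along a
closed convex curve the total variation of a linear function is twice its
oscillation, so $\alpha$ and $\beta$ have total variation at most $4$. Since
$K_1$ is strictly convex, its supporting lines parallel to $a$ or $b$ touch it
at four points only. Hence $\alpha'\beta'\ne0$ almost everywhere, and the
strict triangle inequality gives
\[
L=\int_0^LN(\alpha'a+\beta'b)\,ds<\int_0^L\big(|\alpha'|+|\beta'|\big)\,ds\le8.
\qedhere
\]
\end{proof}

\subsection{An inequality in polar coordinates}

\begin{lemma}\label{lem:fubini}
Let $E\subseteq\R^2$ have locally finite perimeter. Then $K_R$ is generic for
$E$ for almost every $R>0$, and for such $R$ we have
$\int_0^Rm(r)\,dr\le\Pp(E,K_R)$.
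\end{lemma}

\begin{proof}
The map $(r,s)\mapsto r\gamma(s)$ is a locally Lipschitz bijection onto
$\R^2\setminus\{0\}$, and its Jacobian $r|\det(\gamma,\gamma')|$ is positive
almost everywhere. The first assertion thus follows from the theorems of
Lebesgue and Fubini.

Since $K_1=-K_1$ lies between the two supporting lines $\pm\gamma+\R\gamma'$,
we have $|\det(\xi,\gamma')|\le N(\xi)|\det(\gamma,\gamma')|$ for all
$\xi\in\R^2$. For $\xi=p^\perp$ this reads
$|p\cdot\gamma'|\le\po(p)|\det(\gamma,\gamma')|$. Hence, for smooth $w$,
$$
\int_0^R\!\!\int_0^L\Big|\frac{\p}{\p s}w(r\gamma(s))\Big|\,ds\,dr
\le\int_0^R\!\!\int_0^L\po\big(\nabla w(r\gamma)\big)\,
r|\det(\gamma,\gamma')|\,ds\,dr=\int_{K_R}\po(\nabla w)\,dx.
$$
Apply this to standard mollifications $w_h=\rho_h*\chi_E$. If $K_r$ is generic,
then $w_h(r\gamma)\to\chi_E(r\gamma)$ in $L^1(\R/L\Z)$. By the lower
semicontinuity of the variation and Fatou's lemma, the lower limit of the
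left-hand side is at least $\int_0^Rm(r)\,dr$. By Jensen's inequality
$\po(\nabla w_h)\le\rho_h*\po(D\chi_E)$, so the upper limit of the right-hand
side is at most $\Pp(E,\overline{K_R})=\Pp(E,K_R)$.
\end{proof}

\end{document}
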